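# Topological recursion for Hurwitz numbers of the projective plane, and their universal asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the fixed-genus enumeration of branched covers of the real projective plane. The covers have one arbitrary ramification profile, and their other branch points are weighted by a rational function times an exponential.

We show that their generating functions are computed by a topological recursion on a rational curve with an involution. The kernel of the recursion is anti-invariant, and there is one extra initial datum, attached to the Möbius strip. For rational weights, the series of rooted covers are algebraic in every genus.

For simple covers, the spectral curve is Kepler's equation. We obtain a closed formula for the number of covers of the projective plane by itself. We also determine the asymptotic number of covers by any fixed non-orientable surface. It is governed by the Bender–Canfield constants of non-orientable maps.

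## 1 Introduction

### 1.1 Context

Only two closed surfaces have positive Euler characteristic: the sphere and the projective plane $\mathbb{RP}^2$. Over these two bases, a simple cover of fixed genus has a number of branch points that grows with its degree. Counting such covers is Hurwitz's problem.

Over the sphere, the problem is well understood. The generating functions of fixed genus obey the topological recursion (TR) of [EO]. This was proved for simple Hurwitz numbers in [EMS], for weighted Hurwitz numbers in [ACEH, BDKS], and with internal faces in [BCCG]. The asymptotic number of simple covers of fixed genus is controlled by the Painlevé I equation, see [DYZ].

Over $\mathbb{RP}^2$, much less is known. Mednykh and Pozdnyakova [MP] gave a character formula. Natanzon and Orlov [NO] proved that the generating function is a hypergeometric tau function of the large BKP hierarchy, obtained from the tau function of the sphere by a heat operator. Both results concern all genera at once and possibly disconnected covers. To our knowledge, it has remained open to find a spectral curve, a structure theorem in fixed genus, or the asymptotics in large degree.

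Other non-orientable Hurwitz theories count different objects. The $b$-Hurwitz numbers of [CD], which obey a refined TR for some weights [CDO], count covers of the sphere modulo complex conjugation, that is, of a disk. The numbers of [Gu] count real covers with signs.

### 1.2 Overview

We give the spectral curve and the generating functions of Euler genus $0$ and $1$ (Theorem 2.3), the recursion in all genera (Theorem 2.5), and the resulting algebraicity (Corollary 2.6). For simple covers, we give a closed formula (Theorem 2.7) and the asymptotics (Theorem 2.8). We do not treat the asymptotics for other weights.

The main external input is TR for the sphere [BDKS]. We apply the heat operator of [NO] to its correlators. This preserves the loop equations and creates a reflection condition at the origin (Section 3). These two properties have a unique solution, which we construct on a deformed curve (Section 4). The asymptotics are obtained by combining the solution in Euler genus $1$ with a bilinear identity (Section 5).

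Several ingredients come from earlier work.

- Comparing correlators at fixed $x$ along a deformation goes back to [EO]. It was applied to weighted Hurwitz numbers in [BCCG].
- Our curve is, up to normalisation, the curve of [BCCG] for the weight $G^2$ and two equal sets of times.
- The characterisation of TR by loop equations, including for models with cylinder weights, is from [BEO, BS].
- Equivariant versions of TR appear in [GKL], correlators of half-integer genus in [CE], and the gluing of crosscaps in the real topological vertex [KPW].
- Extracting asymptotic constants from a BKP equation is the method used by Carrell [Ca] for triangulations.

### 1.3 Definition of the model

Fix $D\ge1$, and let $\mathbf p=(p_1,\dots,p_D,0,0,\dots)$ and $P(w)=\sum_{k=1}^Dp_kw^k$. Fix a non-constant weight
$$G(y)=e^{uy}\prod_{c=1}^M(1+u_cy)^{n_c},\qquad n_c\in\{+1,-1\}.$$
We study the series
$$\tau=\sum_\lambda t^{|\lambda|}s_\lambda(\mathbf p/\hbar)\prod_{\square\in\lambda}G(\hbar\,\mathrm{ct}(\square)),\qquad \log\tau=\sum_{h\ge0}\hbar^{h-2}F_h .\tag{1}$$
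Here $s_\lambda$ is the Schur function in the power sums, and $\mathrm{ct}$ is the content. Each $F_h$ lies in $\mathbb Q[\mathbf p,u,u_1,\dots,u_M][[t]]$.

**Combinatorial interpretation.** Let $\mathcal J_1,\dots,\mathcal J_d$ be the Jucys–Murphy elements of $\mathfrak S_d$. By the character formula [MP, NO], the coefficient of $t^dp_\mu/d!$ in $\tau$ is $\hbar^{-\ell(\mu)}$ times the coefficient of the identity in
$$\sum_{a\in\mathfrak S_d}a^2\ \sum_{\sigma\text{ of type }\mu}\sigma\ \prod_{i=1}^dG(\hbar\mathcal J_i).$$
This is a weighted count of the solutions of $a^2\sigma\pi_1\cdots\pi_r=1$, where the $\pi_j$ are transpositions. Such a solution is the monodromy of a cover of $\mathbb{RP}^2$ by a surface of Euler characteristic $\chi=\ell(\mu)-r$. Thus $F_h$ counts connected covers of *Euler genus* $h=2-\chi$.

The weight $e^y$ gives classical Hurwitz numbers, $1/(1-y)$ gives monotone ones, and polynomial weights give constellations.

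**Notation.** We write $z^*=t^2/z$. A differential is *anti-invariant* if $z\mapsto z^*$ changes its sign. Contour integrals $\oint$ include the factor $1/2\pi i$.

## 2 Main results

### 2.1 Main result I: Spectral curve, and the series $F_0$ and $F_1$

Let $\xi_0(w)=w/G(P(w))$ and $x_0=\log\xi_0$. The form $dx_0$ is rational.

**Definition 2.1 (Standing assumptions).** The parameters are complex numbers such that:

- $p_D\neq0$, the $u_c$ are distinct and nonzero, and each polynomial $1+u_cP$ has simple roots;
- $dx_0$ has a pole at infinity, and its zeros $a_i$ are simple.

At a zero of $dx_0$ we have $wP'(w)\,(G'/G)(P(w))=1$, so $P'(a_i)\neq0$.

**Definition 2.2 (Spectral curve).** Let $\eta(z)=H_0/2+\sum_{k=1}^DH_kz^k$, and let $A_1,\dots,A_M$ be polynomials of degree $D$. Set
$$H(z)=\eta(z)+\eta(z^*),\qquad A(z)=e^{u\eta(z)}\prod_cA_c(z)^{n_c},$$
$$X(z)=zA(z^*)^2,\qquad \xi(z)=z\,\frac{A(z^*)}{A(z)},\qquad x=\log\xi .$$
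The coefficients of $\eta$ and of the $A_c$ are the functions of $t$ determined by
$$A_c(z)A_c(z^*)=1+u_cH(z),\qquad H(z)=P(X(z))+O(1/z)\quad(z\to\infty),\tag{2}$$
with $H=P$ and $A_c=1+u_cP$ at $t=0$.

Write $A_c=\sum_k A_{c,k}z^k$. At $t=0$, the system (2) reads
$$H_0=0,\qquad A_{c,0}^2=1+u_cH_0,\qquad H_k=p_kA(0)^{2k},\qquad A_{c,0}A_{c,k}=u_cH_k .$$
Its Jacobian is triangular and invertible, so (2) has a unique solution for small $t$, holomorphic in $t$. We have $\xi=\xi_0$ at $t=0$, and
$$H(z^*)=H(z),\qquad \xi(z^*)=t^2/\xi(z),\qquad X=\xi\,G(H).\tag{3}$$

From now on, $\oint$ is taken along a small circle $|z|=\rho$, and $|t|$ is small compared to $\rho$.

**Theorem 2.3 (Covers by the sphere and by the projective plane).** *Under the standing assumptions,*
$$t\partial_tF_0=\frac12\oint H^2\,dx,\qquad F_1=\oint\operatorname{artanh}(t/\xi)\,H\,dx .$$

### 2.2 Main result II: Topological recursion

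Let $b_i$ be the zero of $dx$ close to $a_i$, and let $\tilde\sigma_i$ be the local involution at $b_i$ that preserves $x$. The kernel
$$B(z_1,z_2)=\frac{dz_1\,dz_2}{(z_1-z_2)^2}+\frac{t^2\,dz_1\,dz_2}{(z_1z_2-t^2)^2}$$
is anti-invariant in each variable.

**Definition 2.4 (Differentials $\omega_{h,n}$).** The disk, cylinder and Möbius differentials are
$$\omega_{0,1}=H\,dx,\qquad\omega_{0,2}=B,\qquad\omega_{1,1}(z)=\oint_{z'}B(z,z')\operatorname{artanh}\frac t{\xi(z')}\quad(|z|>\rho).$$
For $h+n\ge3$ and $L=\{z_2,\dots,z_n\}$, we set
$$\omega_{h,n}(z_1,L)=\sum_i\operatorname*{Res}_{z=b_i}\frac{\frac12\int_{\tilde\sigma_iz}^zB(z_1,\cdot)}{\omega_{0,1}(z)-\omega_{0,1}(\tilde\sigma_iz)}\;Q_{h,n}(z;L),\tag{4}$$
$$Q_{h,n}(z;L)=\omega_{h-2,n+1}(z,\tilde\sigma_iz,L)+{\sum_{\substack{h_1+h_2=h\\L_1\sqcup L_2=L}}}'\omega_{h_1,1+|L_1|}(z,L_1)\,\omega_{h_2,1+|L_2|}(\tilde\sigma_iz,L_2).$$
The prime excludes the terms containing $\omega_{0,1}$. Differentials with a negative index are zero.

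**Theorem 2.5 (Topological recursion).** *Under the standing assumptions, the $\omega_{h,n}$ are symmetric. For $h+n\ge3$, they are rational, with poles only at the $b_i$ and $b_i^*$. For $h\ge1$ and $1\le k\le D$, we have*
$$k\,\frac{\partial F_h}{\partial p_k}=R_{h,k}(t)-R_{h,k}(0),\qquad R_{h,k}=-\operatorname*{Res}_{z=\infty}X^k\,\omega_{h,1}.\tag{5}$$
*Consequently,*
$$t\partial_tF_h=R_h(t)-R_h(0),\qquad R_h=-\operatorname*{Res}_{z=\infty}H\,\omega_{h,1}.\tag{6}$$

The bound $D$ is arbitrary, and the coefficients of $F_h$ are polynomials in the parameters. So the recursion for generic parameters determines the numbers of covers with every profile.

**Corollary 2.6 (Algebraicity).** *If $G$ is rational, then $t\partial_tF_h$ is algebraic over $\mathbb Q(\mathbf p,u_1,\dots,u_M,t)$ for every $h\ge0$. It remains algebraic under every specialisation of the parameters.*

### 2.3 Main result III: Simple covers

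Take $G(y)=e^y$ and $P(w)=w$. Let $\mathcal N_{h,d}$ be the number of transitive solutions in $\mathfrak S_d$ of
$$a^2\pi_1\cdots\pi_r=1,\qquad r=d+h-2 .$$
Then $F_h=\sum_d\mathcal N_{h,d}\,t^d/(d!\,r!)$. Only degrees $d\equiv h\pmod 2$ occur, since $r$ must be even.

Define $\varepsilon(t)$ by $\varepsilon=2t\,e^{\varepsilon^2/2}$. The system (2) gives $H_0=\varepsilon^2/2$ and $2tH_1=\varepsilon$. With $z=te^y$, the curve becomes
$$x=\log t+y-\varepsilon\sinh y,\qquad H=\varepsilon^2/2+\varepsilon\cosh y .\tag{7}$$
For imaginary $y$, the first equation is Kepler's equation with eccentricity $\varepsilon$.

**Theorem 2.7 (Covers of $\mathbb{RP}^2$ by itself).** *With $J_k$ the Bessel function,*
$$t\partial_tF_1=\sum_{k\ \mathrm{odd}}\frac{J_k(k\varepsilon)}k .$$
*Equivalently, for odd $d$,*
$$\mathcal N_{1,d}=\frac{(d-1)!^2}{d}\sum_{\substack{2m+N=d\\ m\ge0,\ N\ge1}}\frac{(2d)^m}{m!\,(N-1)!}\sum_{0\le j<N/2}(-1)^j\binom Nj(N-2j)^{N-1}.$$

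The first values are $1,\ 12,\ 10320$.

To state the asymptotics, let $\mathsf u=\sum_n\mathsf u_nz^{1/2-5n/2}$ and $\mathsf v=\sum_n\mathsf v_nz^{1/4-5n/4}$ be the formal solutions of
$$\mathsf u^2-\tfrac16\mathsf u''=z,\qquad 2\mathsf v'-\mathsf v^2+3\mathsf u=0,\qquad\mathsf u_0=1,\quad\mathsf v_0=-\sqrt3 .$$
For $h\ge1$, set
$$\mathsf p_{h/2}=\frac{\mathsf v_{h-1}}{2^{(h-4)/2}\,\Gamma\!\left(\frac{5h-6}4\right)} .$$
The number of rooted maps with $n$ edges on the non-orientable surface of Euler genus $h$ is asymptotic to $\mathsf p_{h/2}\,n^{5(h-2)/4}12^n$. The form of this estimate is due to Bender and Canfield [BC]. The value of the constant was conjectured in [GM] and proved in [Ca].

**Theorem 2.8 (Universal asymptotics).** *Fix $h\ge1$, and let $\mathcal N^{\rm no}_{h,d}$ count the solutions whose covering surface is non-orientable. As $d\to\infty$ with $d\equiv h\pmod 2$,*
$$\frac{\mathcal N^{\rm no}_{h,d}}{d!\,(d+h-2)!}=\Big(\frac{\mathsf p_{h/2}}2+O(d^{-1/4})\Big)\,d^{\frac54(h-2)-1}\,(2\sqrt e)^d .$$

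## 3 Gluing a Möbius strip, and loop equations

### 3.1 Covers of the sphere

Let $\mathbf q=(q_1,q_2,\dots)$ and
$$Z(\mathbf q)=\sum_\lambda s_\lambda(\mathbf p/\hbar)\,s_\lambda(\mathbf q/\hbar)\prod_{\square\in\lambda}G(\hbar\,\mathrm{ct}(\square)).$$
Let $\sigma_i$ be the local involution of $x_0$ at $a_i$. We write $O(dx_0^j)$ for a differential whose quotient by $dx_0^j$ extends holomorphically to $a_i$.

A family $(\nu_{h,n})$ satisfies the *loop equations* if, at every $a_i$ and for generic $L=\{w_2,\dots,w_n\}$,
$$\nu_{h,n}(w,L)+\nu_{h,n}(\sigma_iw,L)=O(dx_0),\tag{8}$$
$$\nu_{h-2,n+1}(w,\sigma_iw,L)+\sum_{\substack{h_1+h_2=h\\L_1\sqcup L_2=L}}\nu_{h_1,1+|L_1|}(w,L_1)\,\nu_{h_2,1+|L_2|}(\sigma_iw,L_2)=O(dx_0^2).\tag{9}$$
In (9), $\nu_{h,n}$ occurs only in products with $\nu_{0,1}$. All the other differentials in (9) have a smaller value of $h+n$.

The following is TR for "Family I" of [BDKS], in its equivalent form in terms of loop equations [BS].

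**Proposition 3.1 ([BDKS]).** *There are symmetric rational differentials $\omega^0_{h,n}$, zero for odd $h$ and holomorphic in $\mathbf p$, with the following properties.*

1. *$\omega^0_{0,1}=P\,dx_0$ and $\omega^0_{0,2}=dw_1dw_2/(w_1-w_2)^2$. The others have poles only at the $a_i$.*
2. *They satisfy the loop equations.*
3. *Near the origin, with $\xi_j=\xi_0(w_j)$,*
$$\sum_h\hbar^{h-2}\omega^0_{h,n}=\sum_{k_1,\dots,k_n\ge1}\frac{\partial^n\log Z}{\partial q_{k_1}\cdots\partial q_{k_n}}\bigg|_{\mathbf q=0}\prod_jd(\xi_j^{k_j})+\frac{\delta_{n,2}}{\hbar^2}\frac{d\xi_1d\xi_2}{(\xi_1-\xi_2)^2}.$$

**Lemma 3.2.** *Let $\delta$ be a one-form, holomorphic in a punctured neighbourhood of $a_i$. Suppose that*
$$\delta(w)+\delta(\sigma_iw)=O(dx_0),\qquad\delta(w)\,\omega^0_{0,1}(\sigma_iw)+\delta(\sigma_iw)\,\omega^0_{0,1}(w)=O(dx_0^2).$$
*Then $\delta$ is holomorphic at $a_i$.*

*Proof.* Eliminating $\delta(\sigma_iw)$ gives $(P(\sigma_iw)-P(w))\,\delta(w)=O(dx_0)$. Both $dx_0$ and $P(\sigma_iw)-P(w)$ have a simple zero at $a_i$, the latter because $P'(a_i)\ne0$. ∎

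We need the following case of the variational formula of [EO]. Let $\mathcal D_k$ be the derivative $k\,\partial/\partial p_k$ at fixed values of $x_0$. Let $\mathcal R_k$ be the operator $-\operatorname{Res}_{w=\infty}w^k$, acting on the last variable.

**Lemma 3.3 (Variation of the times).** *For $1\le k\le D$, we have $\mathcal D_k\,\omega^0_{h,n}=\mathcal R_k\,\omega^0_{h,n+1}$.*

*Proof.* The operator $\mathcal D_k/k$ is $\partial/\partial p_k$ plus the Lie derivative along
$$\frac{w^k\,(G'/G)(P(w))}{x_0'(w)}\,\partial_w$$
in each variable. This vector field is holomorphic on $\mathbb P^1\setminus\{a_i\}$. Indeed, the simple poles of the numerator cancel against those of $x_0'$, and the coefficient is $O(w)$ at infinity because $k\le D$.

For $(h,n)=(0,1)$, both sides equal $d(w^k)$. Otherwise, both sides have poles only at the $a_i$, and we argue by induction on $h+n$.

The loop equations say that certain functions of $x_0$ extend holomorphically from a circle to a disk. This property is preserved by $\mathcal D_k$. Apply $\mathcal D_k$ to the equations for $(h,n)$, apply $\mathcal R_k$ to the equations for $(h,n+1)$, and subtract. By induction, only $\delta=\mathcal D_k\omega^0_{h,n}-\mathcal R_k\omega^0_{h,n+1}$ remains, and it satisfies the hypotheses of Lemma 3.2. So $\delta$ is a holomorphic one-form on $\mathbb P^1$, and it vanishes. ∎

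### 3.2 The crosscap operator

For a one-form $\nu$ near the origin and $k\in\mathbb Z$, let $[\nu]_k=\operatorname{Res}_{w=0}\xi_0^{-k}\nu$. For a multidifferential, this refers to the first variable. Let $\mathcal V$ be the operator $\sum_{k\ge1}\frac{q_k}k[\,\cdot\,]_k$, applied instead to the last variable. Set
$$\Omega_0=\log Z,\qquad\Omega_n=\sum_{h,m\ge0}\frac{\hbar^{h-2+n}}{m!}\,\mathcal V^m\omega^0_{h,n+m}\quad(n\ge1).$$
These are formal series in $\mathbf q$. By Proposition 3.1(3), for $k\ge1$ and $n\ge0$,
$$[\Omega_{n+1}]_k=\hbar k\,\partial_{q_k}\Omega_n,\qquad[\Omega_{n+1}]_0=0,\qquad[\Omega_{n+1}]_{-k}=\delta_{n,0}\,q_k/\hbar .\tag{10}$$
The polar part comes from the term $\mathcal V\omega^0_{0,2}$.

Applying $\mathcal V$ to variables of $L$ in (8) and (9) shows that, for every $L$,
$$\Omega(w,L)+\Omega(\sigma_iw,L)=O(dx_0),$$
$$\Omega(w,\sigma_iw,L)+\sum_{L_1\sqcup L_2=L}\Omega(w,L_1)\,\Omega(\sigma_iw,L_2)=O(dx_0^2).\tag{11}$$
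Here and below we omit the index that gives the number of variables.

Define the disconnected correlators by $\Psi(L)=Z\sum_{\mathcal P}\prod_{K\in\mathcal P}\Omega(K)$, where $\mathcal P$ runs over the set partitions of $L$. Consider the conditions
$$\Psi(w,L)+\Psi(\sigma_iw,L)=O(dx_0),\qquad\Psi(w,\sigma_iw,L)=O(dx_0^2).\tag{12}$$
Each left-hand side equals the sum over $K\subseteq L$ of $\Psi(L\setminus K)$ times the corresponding left-hand side of (11) for $K$. By induction on $|L|$, the systems (11) and (12) are equivalent. Unlike (11), the system (12) is *linear*.

Littlewood's identity reads
$$\sum_\lambda s_\lambda(\mathbf q)=\exp\Big(\sum_k\frac{q_k^2}{2k}+\sum_{k\text{ odd}}\frac{q_k}k\Big).$$
As observed in [NO], together with the orthonormality of Schur functions it gives $\tau=\mathcal CZ$, where
$$\mathcal Cf=\exp\Big(\sum_{k\ge1}\frac{t^{2k}}{2k}(\hbar k\partial_{q_k})^2+\sum_{k\text{ odd}}\frac{t^k}k\,\hbar k\partial_{q_k}\Big)f\,\bigg|_{\mathbf q=0}.$$
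Each coefficient of $\mathcal Cf$ in $t$ is a finite combination of coefficients of $f$. Define $\hat\Omega_n$ by
$$\mathcal C\Psi(L)=\tau\sum_{\mathcal P}\prod_{K\in\mathcal P}\hat\Omega(K).$$

By Wick's theorem, $\hat\Omega_n$ and $\log\tau$ are sums over connected graphs, with $n$ and $0$ labelled legs respectively. The weights are as follows.

- A vertex $v$ of valency $m$ carries $\hbar^{h_v-2+m}\omega^0_{h_v,m}$.
- An edge contracts two variables by $\sum_k\frac{t^{2k}}k[\,\cdot\,]_k\otimes[\,\cdot\,]_k$.
- A *crosscap* contracts one variable by $\sum_{k\text{ odd}}\frac{t^k}k[\,\cdot\,]_k$.

Let $h$ be $\sum_vh_v$, plus twice the first Betti number of the graph, plus the number of crosscaps. The graph then has order $\hbar^{h-2+n}$. Hence
$$\hat\Omega_n=\sum_{h\ge0}\hbar^{h-2+n}\,\hat\omega_{h,n},$$
where the $\hat\omega_{h,n}$ are symmetric formal series in $t$ that reduce to $\omega^0_{h,n}$ at $t=0$.

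**Proposition 3.4.** *For $1\le k\le D$, we have $k\,\partial_{p_k}F_h=\mathcal R_k(\hat\omega_{h,1}-\omega^0_{h,1})$.*

*Proof.* We have $\log Z=\sum_h\sum_{m\ge1}\hbar^{h-2}\mathcal V^m\omega^0_{h,m}/m!$, and $\mathcal D_k$ commutes with $\mathcal V$. Lemma 3.3 gives
$$\hbar k\,\partial_{p_k}\log Z=\mathcal R_k\big(\Omega_1-\Omega_1|_{\mathbf q=0}\big).$$
Multiply by $Z$, apply $\mathcal C$, and divide by $\tau$. ∎

### 3.3 A characterisation of the glued correlators

**Proposition 3.5.** *The family $\nu=\hat\omega$ has the following properties, coefficient by coefficient in $t$.*

- **(A1)** *In its first variable, $\nu_{h,n}-\omega^0_{h,n}$ is holomorphic on $\mathbb P^1\setminus\{0,a_i\}$. Moreover $\nu_{0,1}=\omega^0_{0,1}$ at $t=0$.*
- **(A2)** *The loop equations (8) and (9) hold.*
- **(A3)** *For $k\ge1$, we have $[\nu_{h,n}]_{-k}=t^{2k}[\nu_{h,n}]_k+\delta_{(h,n),(1,1)}\,\mathbf 1_{k\text{ odd}}\,t^k$.*

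*Conversely, these properties for a given $(h,n)$ determine $\nu_{h,n}$ from the $\nu_{h',n'}$ with $h'+n'<h+n$.*

*Proof.* Property (A1) follows from the sum over graphs and Proposition 3.1(1). The linear conditions (12) are preserved by $\mathcal C$. They imply (11) for $\hat\Omega$, which is (A2).

For (A3), equation (10) gives $[\Psi_{n+1}]_k=\hbar k\partial_{q_k}\Psi_n$ and $[\Psi_{n+1}]_{-k}=q_k\Psi_n/\hbar$. The definition of $\mathcal C$ gives
$$\mathcal C(q_kf/\hbar)=t^{2k}\,\mathcal C(\hbar k\partial_{q_k}f)+\mathbf 1_{k\text{ odd}}\,t^k\,\mathcal Cf .$$
Therefore
$$[\mathcal C\Psi_{n+1}]_{-k}=t^{2k}[\mathcal C\Psi_{n+1}]_k+\mathbf 1_{k\text{ odd}}\,t^k\,\mathcal C\Psi_n .$$
On passing to connected correlators, the last term survives only for $\hat\Omega_1$, at order $\hbar^0$. This is (A3).

For the converse, suppose that there are two distinct solutions. Let $t^N\delta$ be the first nonzero term of their difference. If $(h,n)=(0,1)$, then $N\ge1$. In every case, (A2) and Lemma 3.2 show that $\delta$ is holomorphic at the $a_i$.

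By (A3), $[\delta]_{-k}=0$ for all $k\ge1$. So the only possible singularity of $\delta$ on $\mathbb P^1$ is a simple pole at the origin. The residue theorem excludes it. Hence $\delta=0$, a contradiction. ∎

## 4 Deformation of the spectral curve and proof of the recursion

### 4.1 Comparing the two curves

Let $\mathcal U$ be the complement in $\mathbb P^1$ of arbitrarily small disks around $0$ and the $a_i$.

**Lemma 4.1.** *For small $t$, there is a holomorphic injection $\phi:\mathcal U\to\mathbb P^1$, holomorphic in $t$ and equal to the identity at $t=0$, such that:*

1. *$\xi\circ\phi=\xi_0$ and $\phi(\infty)=\infty$;*
2. *$(H\circ\phi-P)\,dx_0$ is holomorphic on $\mathcal U$;*
3. *$X(\phi(w))=w+O(w^{-D})$ as $w\to\infty$.*

*Proof.* Consider the time-dependent vector field $-(\partial_tx/\partial_zx)\,\partial_z$ near $\mathcal U$. For small $t$, the form $dx$ has no zero there.

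At a root of $A_c$, both $\partial_tx$ and $\partial_zx$ have at most a simple pole, and that of $\partial_zx$ is present. At infinity there are two cases. If $u\ne0$, then $\partial_tx=O(z^D)$ and $\partial_zx$ has exact order $z^{D-1}$. If $u=0$, then $\partial_tx=O(1)$ and $\partial_zx$ has exact order $1/z$. So the field is holomorphic and vanishes at infinity. Its flow $\phi$ satisfies (1).

By (1), $\phi$ sends each root of $1+u_cP$ to a root of $A_c$, where $H=-1/u_c$. Thus $H\circ\phi-P$ vanishes at the finite poles of $dx_0$ in $\mathcal U$.

It remains to study infinity. Put $z=\phi(w)$. By the second equation of (2), the equation $P(\tilde w)=H(z)$ has a solution
$$\tilde w=X(z)\,\big(1+O(z^{-D-1})\big).$$
The ratio $\tilde w/w$ is close to $1$ for small $t$. By (3),
$$\xi_0(\tilde w)=\frac{\tilde w}{G(H(z))}=\xi_0(w)\,\frac{\tilde w}{X(z)} .$$
Hence $x_0(\tilde w)-x_0(w)=O(w^{-D-1})$. Since $x_0'$ behaves like a power of $w$, we get
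$$(\tilde w-w)\,x_0'(w)=O(w^{-D-1}).$$
It follows that $(P(\tilde w)-P(w))\,x_0'(w)=O(w^{-2})$, which completes the proof of (2). Finally $1/x_0'(w)=O(w)$, so $\tilde w-w=O(w^{-D})$. This gives (3). ∎

### 4.2 Identification of the differentials

**Proposition 4.2.** *The Taylor series in $t$ of $\phi^*\omega_{h,n}$ is $\hat\omega_{h,n}$.*

*Proof.* We use induction on $h+n$, and verify the three properties of Proposition 3.5.

*Local form.* By induction, the differentials in $Q_{h,n}$ are symmetric, so $Q_{h,n}$ is invariant under $\tilde\sigma_i$. Therefore
$$\theta_i(z)=\frac{Q_{h,n}(z;L)}{\omega_{0,1}(z)-\omega_{0,1}(\tilde\sigma_iz)}$$
is odd under $\tilde\sigma_i$ and has no residue at $b_i$. In (4), we may thus replace $\frac12\int_{\tilde\sigma_iz}^z$ by $\int_{b_i}^z$.

Let $\Pi$ be the sum over $i$ of the polar parts of the $\theta_i$. For $h+n\geq3$, Cauchy's formula gives
$$\omega_{h,n}(z,L)=\Pi(z)-\Pi(z^*).\tag{13}$$
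Hence, for every $(h,n)\ne(0,1)$, we have $\omega_{h,n}=\theta_i+\kappa$ near $b_i$, with $\kappa$ holomorphic. This includes $(0,2)$ and $(1,1)$, for which $Q_{h,n}=0$.

The residues in (4) can be computed on fixed circles around the $a_i$. So all the differentials are holomorphic in $t$ on $\mathcal U$.

*Property (A1).* For $(0,1)$, this is Lemma 4.1(2). For $(0,2)$, the poles on the diagonal cancel because $\phi$ is injective. For $(1,1)$ it holds by definition, and in the other cases it follows from (13). Since the disks are arbitrarily small, the Taylor coefficients are holomorphic on all of $\mathbb P^1\setminus\{0,a_i\}$.

*Property (A2).* We first check the loop equations for $\omega$ at $b_i$, with $x$ in place of $x_0$. For $(0,1)$ they are immediate. Otherwise, their left-hand sides are
$$\kappa(z)+\kappa(\tilde\sigma_iz)\qquad\text{and}\qquad\big(\kappa(z)H(\tilde\sigma_iz)+\kappa(\tilde\sigma_iz)H(z)\big)\,dx .$$
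A holomorphic one-form that is invariant under $\tilde\sigma_i$ is $dx$ times a holomorphic function of $x$. So the two expressions equal $f_1(x,t)\,dx$ and $f_2(x,t)\,dx^2$. The functions $f_1,f_2$ are holomorphic in $t$, and in $x$ on a fixed disk around $x_0(a_i)$.

On a circle around $a_i$, we have $x\circ\phi=x_0$ and $\phi\circ\sigma_i=\tilde\sigma_i\circ\phi$. Pulling back by $\phi$ and expanding in $t$ gives (8) and (9).

*Property (A3).* We have $[\phi^*\omega]_k=\oint\xi^{-k}\omega$. On the annulus $|t|^2/\rho\le|z|\le\rho$, the function $\xi$ is holomorphic and has no zero. For $(h,n)\ne(1,1)$, the form $\omega_{h,n}$ is holomorphic there and anti-invariant. The involution exchanges the two boundary circles and reverses their orientation. By (3),
$$\oint\xi^k\omega_{h,n}=t^{2k}\oint\xi^{-k}\omega_{h,n}.$$

For $(1,1)$, let $f=\xi^k-t^{2k}\xi^{-k}$, and let $z'$ lie inside the annulus. The form $f(z)B(z,z')$ is invariant under $z\mapsto z^*$. Its only poles in the annulus are $z'$ and $z'^*$, each with residue $df(z')$. Its integrals along the two boundary circles are opposite. So the integral along the outer circle is $df(z')$.

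Integrating $\omega_{1,1}$ on a circle slightly larger than the one that defines it, we find
$$\oint f\,\omega_{1,1}=\oint\operatorname{artanh}(t/\xi)\,df=\mathbf 1_{k\text{ odd}}\,t^k .$$
This is (A3), and Proposition 3.5 concludes the induction. ∎

### 4.3 Conclusion of the proofs

*Proof of Theorem 2.5.* Symmetry follows from Proposition 4.2. Rationality and the location of the poles then follow from (13).

For $h\ge1$, the form $\omega_{h,1}$ is holomorphic at infinity. By Lemma 4.1(3), $X(\phi(w))^k-w^k=O(1/w)$ for $k\le D$. Hence $\mathcal R_k\hat\omega_{h,1}=R_{h,k}$, and Proposition 3.4 gives (5).

By homogeneity, $t\partial_tF_h=\sum_kkp_k\partial_{p_k}F_h$. Since $P(X)=H+O(1/z)$, equation (6) follows. ∎

*Proof of Theorem 2.3.* Let $c_k=[\hat\omega_{0,1}]_k=\oint\xi^{-k}H\,dx$.

The graphs that contribute to $F_0$ are trees with all $h_v=0$ and no crosscap. The operator $t\partial_t$ marks an edge, and cutting this edge gives $t\partial_tF_0=\sum_{k\ge1}t^{2k}c_k^2$. We have $c_0=0$ by (10) and $c_{-k}=t^{2k}c_k$ by (A3). So the sum equals $\frac12\sum_{k\in\mathbb Z}c_kc_{-k}=\frac12\oint H^2dx$.

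The graphs that contribute to $F_1$ are the same trees with one crosscap. Removing it gives $F_1=\sum_{k\text{ odd}}t^kc_k/k$, which is the stated integral. ∎

*Proof of Corollary 2.6.* An algebraic series with polynomial coefficients stays algebraic under specialisation. Indeed, one can specialise one parameter at a time, after dividing its equation by the largest possible power of the corresponding linear factor. So we may assume that $D\ge2$ and that the parameters are algebraically independent.

The standing assumptions then hold. Only the simplicity of the $a_i$ needs an argument, and one example suffices. Take $P=w^D$ and $|u_1|\gg\dots\gg|u_M|$. With $y=w^D$, the equation for the $a_i$ is
$$\sum_cn_c\frac{u_cy}{1+u_cy}=\frac1D .$$
Since $1/D$ is not an integer, it has one simple nonzero root at each scale $y\asymp1/u_c$, and these are all its roots.

As $u=0$, the system (2) is rational with invertible Jacobian, so its solution is algebraic. The function $\xi$ is rational in $z$. An integration by parts gives
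$$\omega_{1,1}(z)=\oint_{z'}\Big(\frac{dz}{z-z'}-\frac{dz}{z-z'^*}\Big)\frac{t\,d\xi(z')}{\xi(z')^2-t^2}.$$
This is a finite sum of residues at algebraic points. The points $b_i$ and the Taylor coefficients of $\tilde\sigma_i$ are algebraic too. By induction, every $\omega_{h,n}$ is rational with algebraic coefficients. We conclude by (6) and Theorem 2.3. ∎

## 5 Proofs for simple covers

In this section $G=e^y$ and $P=w$. We write $\partial=t\partial_t$, and denote this derivative by a dot. We have $\dot\varepsilon=\varepsilon/(1-\varepsilon^2)$. Theorem 2.3 and (7) give
$$\dot F_0=\frac{\varepsilon^2}4-\frac{\varepsilon^4}8,\qquad\ddot F_0=\frac{\varepsilon^2}2=2t^2e^{2\ddot F_0}.\tag{14}$$

### 5.1 Proof of Theorem 2.7

We have
$$-\operatorname*{Res}_{z=\infty}H(z)B(z,z')=H_1\,d(z'-z'^*).$$
By (7), this equals $dy-dx$ at the point $z'$. Moreover $\oint\operatorname{artanh}(t/\xi)\,dx=0$. So (6) gives
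$$\dot F_1=\oint\operatorname{artanh}\big(e^{-y+\varepsilon\sinh y}\big)\,dy=\sum_{k\text{ odd}}\frac{J_k(k\varepsilon)}k .\tag{15}$$
Expanding the Bessel functions, this equals
$$\sum_{N\text{ odd}}\frac{(\varepsilon/2)^N}{N!}\sum_{0\le j<N/2}(-1)^j\binom Nj(N-2j)^{N-1}.$$
By Lagrange inversion, $[t^d](\varepsilon/2)^N=\frac Nd\frac{(2d)^m}{m!}$ for $d=N+2m$. The formula for $\mathcal N_{1,d}$ follows. ∎

### 5.2 The singularity of $F_1$

Let $t_c=1/(2\sqrt e)$ and $\Delta=\log(t_c/t)$. Call an even or odd series *standard* if it has two properties:

- it continues analytically to every point of the disk $|t|\le t_c$ other than $\pm t_c$;
- it has a convergent Laurent expansion in $\Delta^{1/4}$ at $t_c$.

Standard series are closed under products and under $\partial$, and the transfer theorem [FS, Chapter VI] applies to them.

The series $\varepsilon^2$ is the tree function evaluated at $4t^2$. So $\varepsilon$ is standard, with $\varepsilon=1-\Delta^{1/2}+O(\Delta)$. On the disk we have $|\varepsilon|<1$, except at $\pm t_c$. By (14),
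$$\dot F_0=\tfrac18-\tfrac12\Delta+\tfrac23\Delta^{3/2}+O(\Delta^2).$$

**Lemma 5.1.** *The series $\dot F_1$ is standard. There is a constant $k_0$ such that*
$$\dot F_1=k_0-\sqrt{3/2}\;\Delta^{1/4}+O(\Delta^{1/2}).$$

*Proof.* Kapteyn's inequality [Wa, §8.7] states that, for $|\varepsilon|<1$,
$$|J_k(k\varepsilon)|\le|\vartheta|^k,\qquad\vartheta=\frac{\varepsilon\exp\sqrt{1-\varepsilon^2}}{1+\sqrt{1-\varepsilon^2}} .$$
We have $\partial\log\vartheta=(1-\varepsilon^2)^{-1/2}$, a series in $t^2$ with positive coefficients. Also $\vartheta(t_c)=1$. Thus $|\vartheta|<1$ on the disk, except at $\pm t_c$. So the sum (15) is analytic at all other points of the disk.

Let $K(\varepsilon)$ denote this sum. For $0<\varepsilon<1$ and small enough $y_0>0$,
$$\frac{dK}{d\varepsilon}=\frac1{2\pi i}\int_{y_0-i\pi}^{y_0+i\pi}\frac{\sinh y\;dy}{2\sinh(y-\varepsilon\sinh y)} .$$
The integrand is $2\pi i$-periodic. At $\varepsilon=1$, the zeros of its denominator on the imaginary axis are, modulo $2\pi i$, a triple zero at $0$ and a simple zero at $i\pi$.

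Fix a small $y_1>0$. For $\varepsilon$ near $1$, the zeros in the strip $|\operatorname{Re}y|\le y_1$ are therefore $0$, $i\pi$ and $\pm y_*$, where $y_*/\sinh y_*=\varepsilon$. The point $y_*$ is analytic in $(1-\varepsilon)^{1/2}$, with $y_*\sim\sqrt{6(1-\varepsilon)}$.

Move the contour to $\operatorname{Re}y=y_1$. The new integral is analytic at $\varepsilon=1$. The pole that is crossed contributes
$$-\frac{\sinh y_*}{2(1-\varepsilon\cosh y_*)}\sim\frac{\sqrt6}4\,(1-\varepsilon)^{-1/2}.$$
Integrating in $\varepsilon$ and using $1-\varepsilon\sim\Delta^{1/2}$ proves the lemma. ∎

### 5.3 A recursion in the genus

Set
$$W=\sum_h\hbar^h\dot F_h,\qquad U=\dot W,\qquad\widehat W=\sum_h(h-2)\hbar^h\dot F_h,$$
and introduce the operators
$$S=\frac{\sinh(\hbar\partial/2)}{\hbar\partial/2},\qquad C=\cosh(\hbar\partial/2).$$

**Lemma 5.2.** *We have*
$$-S\widehat W-CW+(C-S)U+\tfrac12(SU)^2=t^2\exp(2CS^2U).\tag{16}$$

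*Proof.* Apply the bilinear identity (21) of the appendix with $\mathsf r(j)=te^{\hbar(j-1/2)}$, at the point $\mathbf p=(1/\hbar,0,0,\dots)$. Then $\tau_j$ is $\tau$ with $\log t$ shifted by $(j-\frac12)\hbar$, and $\mathsf r(0)\mathsf r(1)=t^2$.

At this point we have $\partial_2s_\lambda=2\hbar^2\big(\sum_{\square\in\lambda}\mathrm{ct}(\square)\big)s_\lambda$. So the derivatives act on $\tau$, before the shift, as
$$\partial_1=\hbar\partial,\qquad\partial_1^2=\hbar^2(\partial^2-\partial),\qquad\partial_2=2\hbar(\hbar\partial_\hbar+\partial).$$

Divide (21) by $\tau_0\tau_1$. The terms with $\partial_2$ give $-S(\widehat W+U)$. The terms with $\partial_1$ give $C(U-W)+\frac12(SU)^2$. Finally, $\log(\tau_2\tau_{-1}/\tau_0\tau_1)=2CS^2U$. ∎

Consider the coefficient of $\hbar^h$ in (16), for $h\ge2$. The series $F_h$ contributes
$$(1-h)\dot F_h+\big(\ddot F_0-2t^2e^{2\ddot F_0}\big)\ddot F_h ,$$
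and the second term vanishes by (14). So $\dot F_h$ is a polynomial in the derivatives of $F_0,\dots,F_{h-1}$. By induction, it is standard. For example,
$$\dot F_2=\frac{\varepsilon^2(3+\varepsilon^2)}{24(1-\varepsilon^2)^2}+\frac{1-\varepsilon^2}2\,\ddot F_1^{\,2}=t^2+\frac{41}3t^4+\cdots$$
The equation is empty for $h=1$. The missing initial datum is supplied by Theorem 2.7.

### 5.4 Proof of Theorem 2.8

**Leading singular terms.** Write
$$W=\tfrac18-\tfrac12\Delta+k_0\hbar+\widetilde W,\qquad\widetilde W=\sum_h\hbar^h\widetilde W_h,\qquad U=\tfrac12+V,\qquad\delta=\hbar^2\partial^2 .$$
Give weight $1$ to $V$ and to $\delta$, weight $2$ to $\Delta$, and weight $3$ to $\widetilde W$. We use $t^2=e^{-1-2\Delta}/4$ and
$$S=1+\tfrac{\delta}{24}+\tfrac{\delta^2}{1920}+\cdots,\qquad C=1+\tfrac\delta8+\tfrac{\delta^2}{384}+\cdots,\qquad 2CS^2=2+\tfrac5{12}\delta+\tfrac{91}{2880}\delta^2+\cdots$$
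The terms of weight at most $2$ in (16) cancel identically. What remains is
$$\sum_h(1-h)\hbar^h\widetilde W_h=\tfrac13V^3-\Delta V+\tfrac16V\,\delta V+\tfrac1{180}\delta^2V+(\text{weight}\ge4).\tag{17}$$

We claim that there are constants $w_h$ such that
$$\widetilde W_h=w_h\Delta^{(6-5h)/4}+O(\Delta^{(7-5h)/4}).$$
This holds for $h=0$ and $h=1$, with $w_0=2/3$ and $w_1=-\sqrt{3/2}$.

Let $h\ge2$. We have seen that $\ddot F_h$ drops out of the coefficient of $\hbar^h$. By induction, a monomial of weight $m$ in the remaining quantities contributes $O(\Delta^{m/2-5h/4})$ to this coefficient. This proves the claim.

It also shows that the leading terms satisfy (17) without its remainder, at each order $h\ge2$. In that truncated equation, the leading term of $\ddot F_h$ is multiplied by $(-\Delta^{1/2})^2-\Delta=0$. So the truncated equation determines $w_h$ from $w_0,\dots,w_{h-1}$.

Let a prime denote $d/d\Delta$. Set $\mathsf W=\sum_hw_h\Delta^{(6-5h)/4}$ and $\mathsf V=-\mathsf W'$. On the term of index $h$, multiplication by $1-h$ is the operator $-\frac15+\frac45\Delta\frac d{d\Delta}$. The truncated equation therefore becomes
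$$36(\Delta\mathsf V-\mathsf W)=\mathsf V''''+30\mathsf V\mathsf V''+60\mathsf V^3 .\tag{18}$$

**Solution of (18).** Define
$$\alpha=\sum_{n\ge0}2^{-n}\mathsf u_n\Delta^{1/2-5n/2},\qquad\beta=-\sum_{h\ge1}2^{-h/2}\mathsf v_{h-1}\Delta^{(6-5h)/4}.$$
The equations for $\mathsf u$ and $\mathsf v$ become
$$\alpha''=12(\alpha^2-\Delta),\qquad\beta'=\tfrac32\alpha-\beta^2 .$$
The series $\gamma=\frac1{24}\alpha'^2-\frac13\alpha^3+\Delta\alpha$ satisfies $\gamma'=\alpha$. We claim that
$$\mathsf W=\gamma-\beta,\qquad\mathsf V=-\alpha+\beta'=\tfrac12\alpha-\beta^2 .\tag{19}$$

The first two coefficients of $\gamma-\beta$ are $w_0$ and $w_1$, so it suffices to check (18). For the series in (19), put $E=\mathsf V''+6\mathsf V^2$. Differentiation gives
$$\mathsf V'=\tfrac12\alpha'-3\alpha\beta+2\beta^3,\qquad E=3\alpha^2-6\Delta-3\alpha'\beta+6\alpha\beta^2,$$
$$E''=\tfrac32\alpha'^2-9\alpha^3+36\Delta\alpha-9\alpha\alpha'\beta+36\beta+72\alpha^2\beta^2-144\Delta\beta^2-30\alpha'\beta^3+36\alpha\beta^4 .$$
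The right-hand side of (18) is
$$E''-12\mathsf V'^2+18\mathsf VE-48\mathsf V^3=-\tfrac32\alpha'^2+12\alpha^3-18\Delta\alpha-36\Delta\beta^2+36\beta .$$
This equals $36(\Delta\mathsf V-\mathsf W)$, which proves (19).

**Removing the orientable covers.** A connected cover has an orientable source exactly when it factors through $S^2\to\mathbb{RP}^2$. It then does so in two ways, and each branch point lifts to one of its two preimages. So the orientable part of $\log\tau$ is
$$\frac12\log\sum_\lambda\Big(\frac{\dim\lambda}{|\lambda|!}\Big)^2\Big(\frac t\hbar\Big)^{2|\lambda|}\prod_{\square\in\lambda}e^{2\hbar\,\mathrm{ct}(\square)} .$$
Let $U^{\rm or}=\frac12+V^{\rm or}$ be the corresponding part of $U$. The Toda equation for Hurwitz numbers [Ok] reads
$$U^{\rm or}=2t^2\exp(2S^2U^{\rm or}).\tag{20}$$

At order $\hbar^h$ with $h\ge1$, this expresses $(1-\varepsilon^2)\ddot F^{\rm or}_h$ as a polynomial in the derivatives of the previous terms. So these series are standard. Expanding (20) by weight gives
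$$(V^{\rm or})^2+\tfrac1{12}\delta V^{\rm or}=\Delta+(\text{weight}\ge3).$$
The same induction as above shows that the leading terms of $V^{\rm or}$ form the series $-\alpha$, as is classical [DYZ].

By (19), the leading terms for non-orientable covers form the series $\beta'$. Explicitly,
$$\ddot F_h^{\rm no}=\frac{5h-6}4\,2^{-h/2}\,\mathsf v_{h-1}\,\Delta^{(2-5h)/4}+O(\Delta^{(3-5h)/4}).$$
For $d\equiv h\pmod2$, the two singularities $\pm t_c$ contribute equally. The transfer theorem gives
$$[t^d]F_h^{\rm no}=\Big(\frac{2^{1-h/2}\,\mathsf v_{h-1}}{\Gamma\!\left(\frac{5h-6}4\right)}+O(d^{-1/4})\Big)\,d^{(5h-14)/4}\,t_c^{-d}.$$
The constant is $\mathsf p_{h/2}/2$. ∎

## 6 Appendix: The bilinear identity

Let $\mathsf r$ be a nowhere vanishing function on $\mathbb Z$. Set
$$\tau_j=\sum_\lambda s_\lambda(\mathbf p)\prod_{\square\in\lambda}\mathsf r(j+\mathrm{ct}(\square)),\qquad\partial_m=m\,\partial/\partial p_m .$$
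The first equation of the large BKP hierarchy (see [NO]) is
$$\tfrac12\big((\partial_1^2+\partial_2)\tau_0\big)\,\tau_1-\partial_1\tau_0\,\partial_1\tau_1+\tfrac12\,\tau_0\,(\partial_1^2-\partial_2)\tau_1=\mathsf r(0)\,\mathsf r(1)\,\tau_2\,\tau_{-1}.\tag{21}$$
We recall a proof in order to fix the normalisation.

Let $\mathsf h_l$ be the complete symmetric functions, and let $\varrho(l)=\mathsf r(1)\cdots\mathsf r(l)$. Define
$$[j_1,\dots,j_m]=\sum_{0\le l_1<\dots<l_m}\det\big(\varrho(l_i)\,\mathsf h_{l_i-j_k}\big)_{1\le i,k\le m}.$$
By the minor summation formula [St], these brackets are principal Pfaffians of a single antisymmetric matrix, with one extra index when $m$ is odd.

Fix $N$, and write $\langle j,\dots\rangle$ for $[0,\dots,N-2,j,\dots]$. In both parities of $N$, the four-index Pfaffian identities [Kn] give
$$\langle c\rangle\langle a,b\rangle-\langle b\rangle\langle a,c\rangle+\langle a\rangle\langle b,c\rangle=\langle\,\rangle\langle a,b,c\rangle .$$
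Take $(a,b,c)=(N-1,N,N+1)$, and let $T_N=[0,\dots,N-1]$. Since $\partial_m\mathsf h_l=\mathsf h_{l-m}$, we have
$$\langle a\rangle=T_N,\qquad\langle b\rangle=\partial_1T_N,\qquad\langle c\rangle=\tfrac12(\partial_1^2+\partial_2)T_N,$$
$$\langle a,b\rangle=T_{N+1},\qquad\langle a,c\rangle=\partial_1T_{N+1},\qquad\langle b,c\rangle=\tfrac12(\partial_1^2-\partial_2)T_{N+1}.$$
The right-hand side of the Pfaffian identity is $T_{N-1}T_{N+2}$.

By the Jacobi–Trudi formula, $T_N$ is $\varrho(0)\cdots\varrho(N-1)$ times the restriction of $\tau_N$ to partitions with at most $N$ rows. The prefactors produce the factor $\mathsf r(N)\mathsf r(N+1)$. Shift the argument of $\mathsf r$ by $N$ and let $N\to\infty$. This gives (21) in each degree.

## References

[ACEH] A. Alexandrov, G. Chapuy, B. Eynard, J. Harnad, *Weighted Hurwitz numbers and topological recursion*, Comm. Math. Phys. 375 (2020).

[BC] E. A. Bender, E. R. Canfield, *The asymptotic number of rooted maps on a surface*, J. Combin. Theory Ser. A 43 (1986).

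[BCCG] V. Bonzom, G. Chapuy, S. Charbonnier, E. Garcia-Failde, *Topological recursion for Orlov–Scherbin tau functions, and constellations with internal faces*, arXiv:2206.14768.

[BDKS] B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Topological recursion for Kadomtsev–Petviashvili tau functions of hypergeometric type*, arXiv:2012.14723.

[BEO] G. Borot, B. Eynard, N. Orantin, *Abstract loop equations, topological recursion and new applications*, Commun. Number Theory Phys. 9 (2015).

[BS] G. Borot, S. Shadrin, *Blobbed topological recursion: properties and applications*, Math. Proc. Cambridge Philos. Soc. 162 (2017).

[Ca] S. R. Carrell, *The non-orientable map asymptotics constant $p_g$*, arXiv:1406.1760.

[CD] G. Chapuy, M. Dołęga, *Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions*, Adv. Math. 409 (2022).

[CDO] N. K. Chidambaram, M. Dołęga, K. Osuga, *$b$-Hurwitz numbers from refined topological recursion*, arXiv preprint (2024).

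[CE] L. Chekhov, B. Eynard, *Matrix eigenvalue model: Feynman graph technique for all genera*, JHEP 12 (2006).

[DYZ] B. Dubrovin, D. Yang, D. Zagier, *Classical Hurwitz numbers and related combinatorics*, Moscow Math. J. 17 (2017).

[EMS] B. Eynard, M. Mulase, B. Safnuk, *The Laplace transform of the cut-and-join equation and the Bouchard–Mariño conjecture on Hurwitz numbers*, Publ. RIMS 47 (2011).

[EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007).

[FS] P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.

[GKL] A. Giacchetto, R. Kramer, D. Lewański, *A new spin on Hurwitz theory and ELSV via theta characteristics*, Selecta Math. 31 (2025).

[GM] S. Garoufalidis, M. Mariño, *Universality and asymptotics of graph counting problems in non-orientable surfaces*, arXiv:0812.1195.

[Gu] T. Guidoni, *Signed Real Hurwitz numbers*, arXiv:2311.16032.

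[Kn] D. E. Knuth, *Overlapping Pfaffians*, Electron. J. Combin. 3 (1996).

[KPW] D. Krefl, S. Pasquetti, J. Walcher, *The real topological vertex at work*, Nuclear Phys. B 833 (2010).

[MP] A. D. Mednykh, G. G. Pozdnyakova, *The number of nonequivalent coverings over a compact nonorientable surface*, Siberian Math. J. 27 (1986).

[NO] S. M. Natanzon, A. Yu. Orlov, *BKP and projective Hurwitz numbers*, arXiv:1501.01283.

[Ok] A. Okounkov, *Toda equations for Hurwitz numbers*, Math. Res. Lett. 7 (2000).

[St] J. R. Stembridge, *Nonintersecting paths, Pfaffians, and plane partitions*, Adv. Math. 83 (1990).

[Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
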